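\documentclass[oneside, 12pt, a4paper]{amsart}

\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shM}{\mathscr{M}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Kernel}{\operatorname{Ker}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Elliptic double points]{Elliptic double points on K3-like coverings}
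\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 14J27, 14J17, 14G17}

\begin{abstract}
Schr\"oer proved that the K3-like covering of an Enriques surface in characteristic two
can be normal with an elliptic double point, and that such a point is then the only singularity.
We give short proofs for both assertions.
Existence is read off from one equation for a double covering of $\PP^1\times\PP^1$.
Uniqueness follows from the Euler characteristic of a sheaf of rank one and a count of the zeros of a one-form.
Neither argument uses elliptic fibrations.
As a complement, we reprove Schr\"oer's theorem on Frobenius pullbacks of rational elliptic surfaces,
without the classification of these surfaces or of their Mordell--Weil lattices.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Over the complex numbers, the universal covering of an Enriques surface is a K3 surface.
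Bombieri and Mumford \cite{BM 1976} discovered what becomes of this fact over an algebraically closed field $k$
of characteristic two. For each Enriques surface $Y$, the group scheme $\Pic^\tau_{Y/k}$ has order two.
If it is $\ZZ/2\ZZ$ or $\alpha_2$, the surface is called \emph{classical} or \emph{supersingular}, respectively.
In these two cases $Y$ is \emph{simply-connected}, and carries a canonical torsor $\epsilon:X\ra Y$
under $\mu_2$ or $\alpha_2$, the \emph{K3-like covering}. The surface $X$ has $\omega_X=\O_X$ and $\chi(\O_X)=2$,
but it is always singular.

Ekedahl, Hyland and Shepherd-Barron \cite{EHS 2012} analyzed the coverings that have only rational double points.
Whether a normal K3-like covering can have worse singularities was settled by
Schr\"oer (\cite{Schroeer 2021}, Sections 13 and 14). Our goal is a short proof for his result:

\begin{maintheorem}
{\rm (See Theorems \ref{existence} and \ref{uniqueness})}
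Some normal K3-like covering has an elliptic double point whose minimal resolution
has a rational cuspidal curve of self-intersection $-1$ as exceptional divisor.
On every normal K3-like covering, a non-rational singularity is the only singular point.
\end{maintheorem}

The proofs in \cite{Schroeer 2021} combine flops, Ogg's Formula, Lang's classification of rational elliptic surfaces
and the theory of Mordell--Weil lattices.
The closest later work is due to Matsumoto \cite{Matsumoto 2022, Matsumoto 2023}.
He determined all configurations of singularities on normal K3-like coverings. In particular, he showed that
a non-rational singularity has the formal equation $z^2+x^3+y^7=0$ and forces $Y$ to be supersingular.
He also gave an explicit example, an intersection of three quadrics in $\PP^5$ with a vector field without zeros.

We likewise take a quotient by a vector field, but start from the single equation
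$$
z^2+(x+y)^2z=(x+y)^3+x^3y^3(\alpha x+\beta y),
$$
where $\alpha\neq\beta$ are non-zero scalars. This double covering of $\PP^1\times\PP^1$ is \'etale outside the diagonal,
and on the diagonal one partial derivative is a monomial. So the singular locus is found by inspection,
and the leading terms $z^2+(x+y)^3+(\alpha+\beta)y^7$ of the singularity are already visible.
There are no minors of a jacobian matrix to examine, no variables to eliminate, and no formal normal form to establish.

For uniqueness we use the factorization $Y^{1/2}\ra X\ra Y$ of the Frobenius map.
When $Y$ is supersingular, Matsumoto (\cite{Matsumoto 2022}, Section 4) combines this factorization with $c_2(Y)=12$
and a classification of quotient singularities. The additional observation here is that the sheaf $\O_Y^{1/2}/\O_X$
has Euler characteristic $-1$, while a non-rational singularity gives it colength at least two in its bidual.
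This forces the bidual to be trivial, and crude estimates then finish the proof.
Classical and supersingular surfaces are treated at once.

A further result of Schr\"oer (\cite{Schroeer 2021}, Section 15) concerns the jacobians of the elliptic fibrations
on such Enriques surfaces. It is not needed for the theorem above, but it also has a direct proof:

\begin{maintheorem}
{\rm (See Theorem \ref{jacobians})}
Let $J\ra\PP^1$ be a jacobian rational elliptic surface with reduced fibers.
Unless its singular fibers form one of six configurations, it is the jacobian of an elliptic fibration
on a simply-connected Enriques surface whose K3-like covering $X$ is normal and birational to the Frobenius pullback of $J$,
with $H^0(X,\Theta_{X/k})\subset H^0(\PP^1,\Theta_{\PP^1/k})$.
\end{maintheorem}

Here we keep Schr\"oer's idea of modifying some fibers of the Frobenius pullback by translations.
His case-by-case search for a second elliptic fibration is replaced by the Residue Theorem.
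Vector fields of the shape we use appear in the examples of Katsura and Kondo \cite{KK 2015}.

No result from \cite{EHS 2012, Matsumoto 2022, Matsumoto 2023, Schroeer 2021} is used in our proofs.

\medskip
Section \ref{Quotients} gives a criterion for a surface to be a K3-like covering.
It is applied to the above equation in Section \ref{Example}.
Uniqueness is established in Section \ref{Uniqueness}, which completes the proof of the main theorem.
Sections \ref{Twists} and \ref{Local points} contain the complement on rational elliptic surfaces.

\section{Quotients by vector fields}
\label{Quotients}

Throughout, the ground field $k$ is algebraically closed of characteristic two.
We use the following standard facts. A smooth proper connected surface $Y$ is an Enriques surface if and only if
$\omega_Y$ is numerically trivial and $\chi(\O_Y)=1$. Then $c_2(Y)=12$, the group scheme $\Pic^\tau_{Y/k}$ has order two,
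and $\omega_Y$ is non-trivial precisely if $Y$ is classical \cite{BM 1977, BM 1976}.
For a finite commutative group scheme $G$ with Cartier dual $\hat G$, the $G$-torsors over $Y$ correspond to
the homomorphisms $\hat G\ra\Pic^\tau_{Y/k}$ (\cite{Raynaud 1970}, Proposition 6.2.1).
Hence every non-trivial torsor under $\mu_2$ or $\alpha_2$ over an Enriques surface is its K3-like covering.

A vector field $D$ on a surface $X$ with $D^2=\lambda D$ for some $\lambda\in k$ defines an action of
$G=\alpha_2$ if $\lambda=0$, and of $G=\mu_2$ otherwise. The structure sheaf of $X/G$ is the kernel of $D$.
At each closed point $w\in X$ we get a tangent vector $D_w:\maxid_w/\maxid_w^2\ra k$,
and the action is free if all $D_w$ are non-zero.

The next criterion is a variant of \cite{Schroeer 2021}, Proposition 5.1 and of results in \cite{Matsumoto 2022}, Section 3.
The invariants $u',v'$ in its proof are taken from the latter.

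\begin{proposition}
\label{criterion}
Let $X$ be a normal proper connected surface with $\omega_X\simeq\O_X$ and $\chi(\O_X)=2$,
and let $D$ be a vector field with $D^2=\lambda D$ for some $\lambda\in k$. Assume:
\begin{enumerate}
\item We have $D_w\neq 0$ for all closed points $w\in X$.
\item At each singular point $w$, the complete local ring has the form $k[[u,v,z]]/(F)$,
and the quadratic part of $F$ does not vanish on the vector $D_w$.
\end{enumerate}
Then $Y=X/G$ is a simply-connected Enriques surface, and $\epsilon:X\ra Y$ is its K3-like covering.
\end{proposition}

\begin{proof}
Let $A$ be the complete local ring at a closed point $w\in X$, and $B\subset A$ the kernel of $D$.
Choose $z\in\maxid_A$ such that $Dz$ is a unit. For each $h\in A$, the relation $D^2=\lambda D$ shows that
$Dh/Dz$ and $h'=h+(Dh/Dz)z$ belong to $B$. Thus $A=B\oplus Bz$. By flatness, $B$ is regular if $A$ is.

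If $w$ is singular, choose the coordinates in (2) so that $Du,Dv\in\maxid_A$. Then $F$ contains the monomial $z^2$,
and $u',v'$ agree with $u,v$ modulo $\maxid_A^2$. So $A/(u',v')=k[z]/(z^2)$.
Since $A$ is free of rank two over $B$, we get $B/(u',v')=k$. Hence $Y$ is smooth.

The sheaf $\shL=\epsilon_*(\O_X)/\O_Y$ is invertible, and $D$ induces an isomorphism $\epsilon^*(\shL)\ra\O_X$.
As for every flat double covering, $\omega_X=\epsilon^*(\omega_Y\otimes\shL^\vee)$.
So $\shL$ and $\omega_Y$ are numerically trivial, and Riemann--Roch gives
$2=\chi(\O_Y)+\chi(\shL)=2\chi(\O_Y)$. Thus $Y$ is an Enriques surface.
The $G$-torsor $\epsilon$ is non-trivial because $X$ is reduced.
\end{proof}

\section{A K3-like covering with elliptic double point}
\label{Example}

A normal surface singularity with resolution $r$ is called \emph{elliptic} if $R^1r_*(\O)$ has length one.
We recognize our singularity with one weighted blowing-up, a standard tool for
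elliptic Gorenstein points (compare \cite{Reid 1980}, Section 2).

\begin{lemma}
\label{resolution}
Give the variables $y,u,z$ the weights $1,2,3$. Let $H$ be a polynomial all of whose monomials have weight $\geq 7$,
and in which $y^7$ has a coefficient $c\neq 0$.
Then the surface $z^2+u^3+H=0$ has an elliptic double point at the origin.
The exceptional divisor on its minimal resolution is a rational cuspidal curve $C$ with $C^2=-1$.
\end{lemma}

\begin{proof}
Let $S$ be the strict transform of the surface in the weighted blowing-up of $\AA^3$.
It meets the exceptional divisor $\PP(1,2,3)$ in the curve $C$ given by $z^2=u^3$.
Each point of $C$ has $y\neq 0$ or $uz\neq 0$, so $C$ is covered by the two smooth charts
$$
(y,u,z)=(e,\,e^2U,\,e^3Z)\qquad\text{and}\qquad (y,u,z)=(eT,\,e^2W,\,e^3W),\quad W\neq 0.
$$
In these charts $S$ has equations
$$
Z^2+U^3+eH_1=0\qquad\text{and}\qquad W^2(1+W)+eH_2=0,
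$$
for polynomials $H_i$ with $H_1(0,0,0)=c$, and $C$ is the Cartier divisor $e=0$.
Thus $C$ is the cuspidal cubic $Z^2=U^3$, completed by the smooth point $T=0$, $W=1$.
The surface $S$ is smooth at the smooth points of $C$, and it is smooth at the cusp because $c\neq 0$.
So the origin is an isolated, hence normal, double point, and $S$ is its minimal resolution.

Near $C$, the divisor of the function $y$ is the sum of $C$ and the curve $T=0$, which meets $C$ once and transversally.
Hence $C^2=-1$. For $n\geq 1$, the sheaf $\O_C(-nC)$ has positive degree on an integral curve of arithmetic genus one,
so its first cohomology vanishes. By induction $H^1(\O_{nC})=H^1(\O_C)=k$ for all $n\geq 1$.
The singularity is therefore elliptic, by the Theorem on Formal Functions.
\end{proof}

Fix scalars $\alpha\neq\beta$ in $k^\times$, and let $x,y$ be affine coordinates on $Q=\PP^1\times\PP^1$.
Let $X$ be the surface in the total space of $\O_Q(2,2)$ defined by
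$$
F=z^2+(x+y)^2z+(x+y)^3+x^3y^3(\alpha x+\beta y).
$$
Here the coefficient of $z$ is regarded as a section of $\O_Q(2,2)$, and the terms without $z$ as a section of $\O_Q(4,4)$.

\begin{theorem}
\label{existence}
The surface $X$ is normal, and is the K3-like covering of a supersingular Enriques surface.
It has exactly one singularity, an elliptic double point that arises by contracting
a rational cuspidal curve of self-intersection $-1$.
\end{theorem}

\begin{proof}
The direct image of $\O_X$ on $Q$ is $\O_Q\oplus\O_Q(-2,-2)$. So $X$ is connected,
with $\chi(\O_X)=2$ and $\omega_X\simeq\O_X$.

\emph{The singular locus.} We have
$$
F_x=(x+y)^2+\beta x^2y^4,\qquad F_y=(x+y)^2+\alpha x^4y^2,\qquad F_z=(x+y)^2.
$$
Thus $X\ra Q$ is \'etale outside the diagonal. Over the affine part of the diagonal $F_x=\beta y^6$,
so only the origin can be singular there. It remains to look over $(\infty,\infty)$.
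In the coordinates $\bar x=1/x$, $\bar y=1/y$, $\bar z=z/(xy)^2$ the equation reads
$$
\bar z^2+(\bar x+\bar y)^2\bar z+\bar x\bar y(\bar x+\bar y)^3+\beta\bar x+\alpha\bar y=0,
$$
which has a non-zero linear part. So the hypersurface $X$ is smooth outside the origin, and hence normal.
With $u=x+y$ we get
$$
F=z^2+u^3+u^2z+(u+y)^3y^3\bigl(\alpha u+(\alpha+\beta)y\bigr),
$$
and Lemma \ref{resolution} applies with $c=\alpha+\beta$.

\emph{The vector field.} The transition functions of $\O_Q(2,2)$ are squares,
so the global vector fields $\partial_x,\partial_y$ on $Q$ lift to the total space.
Since $\alpha+\beta+\alpha\beta x^2y^2$ is a section of $\O_Q(2,2)$, the expression
$$
D=\alpha\,\partial_x+\beta\,\partial_y+(\alpha+\beta+\alpha\beta x^2y^2)\,\partial_z
$$
is a global vector field on the total space. Its coefficients are squares, so $D^2=0$.
The above partial derivatives give $DF=0$, so $D$ restricts to $X$.

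The field $\alpha\partial_x+\beta\partial_y$ on $Q$ vanishes only at $(\infty,\infty)$,
and over this point $D\bar z$ takes the value $\alpha\beta\neq 0$. Thus $D$ has no zeros.
At the origin, the quadratic part of $F$ is $z^2$, and $Dz$ takes the value $\alpha+\beta\neq 0$.
Now apply Proposition \ref{criterion}, with $G=\alpha_2$.
\end{proof}

\section{Absence of further singularities}
\label{Uniqueness}

Let $Y$ be a simply-connected Enriques surface whose K3-like covering $X$ is normal.
We identify their underlying topological spaces. Recall from \cite{BM 1976}, \S3 that $\omega_X\simeq\O_X$ and $\chi(\O_X)=2$.
The torsor $X\ra Y$ is locally given by equations $z^2=f$.
For $G=\alpha_2$ the local functions $f$ differ by squares, and for $G=\mu_2$ they are units whose ratios are squares.
So the forms $df$, respectively $df/f$, glue to a global one-form on $Y$. Its zeros are the singular points of $X$,
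hence finite in number.

For a singular point $w$, write $R=k[[u,v]]$ for the complete local ring of $Y$,
with maximal ideal $\maxid$. Counting the zeros of the one-form gives
\begin{equation}
\label{twelve}
\sum_w\mu_w=c_2(Y)=12,\qquad\text{where}\quad \mu_w=\length R/(f_u,f_v).
\end{equation}
We need a second local invariant. There is a unique expression
$$
f=f_0^2+f_1^2u+f_2^2v+f_3^2uv
$$
with $f_i\in R$, and we set $\ell_w=\length R/(f_1,f_2,f_3)$.

To see its meaning, let $Y'=(Y,\O_Y^{1/2})$. This is an Enriques surface, isomorphic to $Y$ as an abstract scheme.
The inclusion $\O_X\subset\O_Y^{1/2}$ defines a finite morphism $\pi:Y'\ra X$ of degree two.
Since $X$ is normal, the $\O_X$-module
$$
\shM=\pi_*(\O_{Y'})/\O_X
$$
is torsion-free of rank one. It has $\chi(\shM)=1-2=-1$. Let $\shN$ be its bidual.

\begin{lemma}
\label{colength}
The stalk of $\shN/\shM$ at $w$ has length $\ell_w$.
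\end{lemma}

\begin{proof}
Let $M\subset N$ be the completed stalks. The $R$-module $R^{1/2}$ has the basis $1,\sqrt u,\sqrt v,\sqrt{uv}$,
so $M$ is the cokernel of $(f_1,f_2,f_3):R\ra R^{\oplus 3}$.
The module $N$ has depth two, hence is free over $R$. Consequently
$$
R/(f_1,f_2,f_3)=\Ext^1_R(M,R)=\Ext^2_R(N/M,R).
$$
By local duality, the term on the right has the same length as $N/M$.
\end{proof}

In particular, $\ell_w$ does not depend on the coordinates.
Next we recall the classical test for rational double points (\cite{Lipman 1969}, \S24).
Suppose that $f\in\maxid^2$ contains no monomial that is a square. Then the normal singularity $z^2=f$ is rational
in each of the following cases: the monomial $uv$ occurs in $f$; the cubic part of $f$ has a simple linear factor;
the cubic part is $u^3$, and $uv^3$ or $v^5$ occurs in $f$.

\begin{lemma}
\label{estimates}
If the singularity $w$ is non-rational, then $\ell_w\geq 2$ and $\mu_w\geq 9$.
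\end{lemma}

\begin{proof}
We are free to add squares to $f$ and to make linear changes of coordinates.
By the test, we may assume that $f\in\maxid^4$ or $f\in(u,v^2)^3$.

In the first case $f_u,f_v\in\maxid^3$, so their intersection multiplicity is $\mu_w\geq 9$.
Modulo squares, the quartic part of $f$ is $uv$ times the square of a linear form.
A linear change of coordinates alters $uv$ only by a scalar factor and a square summand,
so we may assume that the quartic part is a multiple of $u^3v$. Then $f\in(u^2,v^4)$.

In the second case $f\in(u^2,v^4)$ is clear. The substitution $u=\tilde u^2$ doubles the colength of $(f_u,f_v)$,
and turns the two generators into series of order at least $4$ and $5$. Thus $2\mu_w\geq 20$.

In both cases, $f\in(u^2,v^4)$ implies $f_i\in(u,v^2)$, whence $\ell_w\geq 2$.
\end{proof}

\begin{theorem}
\label{uniqueness}
Suppose that the normal K3-like covering $X$ has a non-rational singularity $w$.
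Then $X$ is smooth outside $w$, and $Y$ is supersingular.
\end{theorem}

\begin{proof}
The two lemmas give $\chi(\shN)\geq\chi(\shM)+2=1$. So one of the groups $H^0(X,\shN)$ and
$H^2(X,\shN)^\vee=\Hom(\shN,\O_X)$ is non-zero.

Let $U\subset X$ be the smooth locus. Over $U$ the map $\pi$ is a flat double covering.
There $\shN=\shM$ is invertible, and $\pi^*(\shN^\vee)\simeq\omega_{Y'}$ because $\omega_X$ is trivial.
Our non-zero section of $\shN$ or $\shN^\vee$ thus pulls back to a section of $\omega_{Y'}^\vee$ or $\omega_{Y'}$
over $\pi^{-1}(U)$. It extends across the finitely many missing points,
and has no zeros since $\omega_{Y'}$ is numerically trivial.
So $\omega_{Y'}$ is trivial, and $Y$ is supersingular. Moreover $\shN|U\simeq\O_U$, and by reflexivity $\shN\simeq\O_X$.

Suppose that $w'\neq w$ is another singular point. If $\ell_{w'}=0$, then $\shM=\shN$ is free at $w'$.
Then $\pi$ is flat over $w'$, and $\O_{X,w'}$ inherits regularity from $Y'$, which is absurd.
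So at $w'$ we have $f_1,f_2,f_3\in\maxid$. Hence
$$
f_u=f_1^2+f_3^2v\qquad\text{and}\qquad f_v=f_2^2+f_3^2u
$$
lie in $\maxid^2$, and $\mu_{w'}\geq 4$. Now $\mu_w+\mu_{w'}\geq 13$ contradicts \eqref{twelve}.
\end{proof}

\section{Twists of the Frobenius pullback}
\label{Twists}

We turn to the complement. Let $J\ra\PP^1$ be a relatively minimal rational elliptic surface with a section
and with reduced fibers. Choose a coordinate $s$ on the base so that the fiber at infinity is smooth.
Then $J$ has a minimal Weierstra\ss{} equation
$$
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
$$
with $a_i\in k[s]$ of degree $\leq i$, whose discriminant $\Delta$ has degree twelve.
Let $\theta=dx/(a_1x+a_3)$ be the invariant differential, and
$$
\delta=(a_1x+a_3)\,\partial_x+(x^2+a_4+a_1y)\,\partial_y
$$
the dual vertical vector field. Over $\AA^1$, the form $ds\wedge\theta$ generates $\omega_J$,
and its contraction with $\delta$ is $ds$. So $\delta$ is regular over $\AA^1$,
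and vanishes at the singular points of the fibers.

The \emph{Frobenius pullback} $X'$ is the base-change of $J$ along $s=t^2$.
In local coordinates $u,v$ on $J$, it is the hypersurface $t^2=s(u,v)$.
It is singular only over the finitely many singular points of the fibers, hence normal.
Extend $\delta$ by $\delta t=0$, and let $\partial$ be the derivation with $\partial t=1$ that kills $k(J)$.
Along the fiber at infinity, $t^2\partial$ and $t^{-2}\delta$ form a basis of the tangent sheaf.
The form $dt\wedge\theta$ trivializes $\omega_{X'}$.

Let $E$ be the generic fiber of $X'$. For $a\in k$, write $K_a$ for the field of fractions
of the henselization of $k[t]$ at $t=a$. Translation by a point $P\in E(K_a)$ preserves $t$, $\delta$ and $dt\wedge\theta$.
It therefore carries $\partial$ to $\partial+m_P\delta$, for some $m_P\in K_a$.
Since $\partial$ is tangent to the zero-section, $\partial+m_P\delta$ is tangent to $P$. In other words,
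\begin{equation}
\label{derivative}
h(P)'=m_P\cdot(\delta h)(P)
\end{equation}
for each \'etale-local function $h$ on $J$ defined at $P$, where the prime denotes $d/dt$.
The map $P\mapsto m_P$ is familiar from Frobenius descent, compare \cite{Voloch 1990}.

Now let $\Sigma\subset k$ be a finite set, and choose $P_a\in E(K_a)$ for each $a\in\Sigma$. Put $m_a=m_{P_a}$.
We identify $H^0(\PP^1,\Theta_{\PP^1/k})$ with the space of polynomials $q(t)$ of degree $\leq 2$,
and consider the linear form
$$
\Lambda(q)=\sum_{a\in\Sigma}\Res_a(qm_a\,dt).
$$
Call the family $(P_a)$ \emph{admissible} if $\Lambda\neq 0$ and the vector fields in $\Kernel(\Lambda)$
have no common zero on $\PP^1$.

\begin{proposition}
\label{twist}
Suppose that an admissible family exists. Then $J$ is the jacobian of an elliptic fibration on a simply-connected
Enriques surface $Y$, whose K3-like covering $X$ is normal and birational to $X'$.
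The induced fibration $\psi:X\ra\PP^1$ gives an injection $H^0(X,\Theta_{X/k})\ra H^0(\PP^1,\Theta_{\PP^1/k})$.
\end{proposition}

\begin{proof}
For each $a\in\Sigma$, remove the fiber of $X'$ over $a$. Glue it back, over an \'etale neighborhood of $a$,
by means of the translation by $P_a$. \'Etale descent yields a proper algebraic space $\psi:X\ra\PP^1$ with generic fiber $E$,
which is isomorphic to $X'$ \'etale-locally on the base. On the new patches, $\partial+m_a\delta$ takes the place of $\partial$.
The form $dt\wedge\theta$ trivializes $\omega_X$. Relative duality then gives $R^1\psi_*(\O_X)=\O_{\PP^1}(-2)$,
so $\chi(\O_X)=2$.

A vertical global vector field has the form $g\delta$, where $g\in k(t)$ is regular on $\AA^1$ and vanishes at infinity.
It is thus zero, which gives the injection.

For $q\in\Kernel(\Lambda)$, let $g_q\in k(t)$ be the sum of the principal parts of the $qm_a$ at the points $a\in\Sigma$.
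The condition $\Lambda(q)=0$ means that $g_q$ vanishes to order at least two at infinity. Hence
$$
D_q=q\partial+g_q\delta=q(\partial+m_a\delta)+(g_q+qm_a)\delta
$$
is a global vector field on $X$. Since $q'$ is a constant and $D_q^2+q'D_q$ is vertical, we have $D_q^2=q'D_q$.

Choose a basis $q_1,q_2$ of $\Kernel(\Lambda)$. The value of $dt\wedge\theta$ on $D_{q_1}\wedge D_{q_2}$
is the global function $q_1g_{q_2}+q_2g_{q_1}$, hence a constant. Suppose it is zero, and set $g=g_{q_1}/q_1=g_{q_2}/q_2$.
As $q_1,q_2$ have no common zero on $\PP^1$, the function $g$ has the same principal part as $m_a$ at each $a\in\Sigma$,
has no other poles, and vanishes to order at least four at infinity.
The Residue Theorem for the forms $qg\,dt$ gives $\Lambda=0$, a contradiction.
So for $q\neq 0$, the field $D_q$ has no zeros on the smooth locus of $X$.

Take $q\in\Kernel(\Lambda)$ that does not vanish under any singular fiber.
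At a singular point of $X$ over $t=a$, the local equation is $t^2=s(u,v)$, and the tangent vector of $D_q$ is $q(a)\partial_t$.
So both conditions in Proposition \ref{criterion} hold. Its proof applies to algebraic spaces:
smoothness of the quotient $Y$ is an \'etale-local matter, and smooth proper algebraic spaces of dimension two
are projective (\cite{Knutson 1971}, Chapter V, Section 4). Thus $X$ is the K3-like covering of an Enriques surface $Y$.

Finally, $D_qs=0$ and $D_qt\neq 0$. So $s$ defines a fibration $Y\ra\PP^1$ whose generic fiber becomes $E$ over $k(t)$.
Its jacobian and the generic fiber of $J$ become isomorphic over this purely inseparable extension of $k(s)$.
They are already isomorphic over $k(s)$, because the scheme of isomorphisms between two elliptic curves is unramified.
\end{proof}

\section{Local points at the singular fibers}
\label{Local points}

We keep the notation of the previous section and look for admissible families.

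\begin{lemma}
\label{multiplicative}
If $J$ has two multiplicative fibers, there is an admissible family.
\end{lemma}

\begin{proof}
Let the fibers lie over $s=a^2$ and $s=b^2$. At a node of the first there are \'etale coordinates with $s+a^2=uv$,
and $\delta$ is a unit times $u\partial_u+v\partial_v$. Let $P_a$ be the point $u=v=t+a$.
By \eqref{derivative} with $h=u$, the function $m_a$ has a simple pole. Choose $P_b$ in the same way.
Then $\Lambda(q)=c_aq(a)+c_bq(b)$ with $c_a,c_b\neq 0$.
The kernel contains $(t+a)(t+b)$, and also a polynomial that vanishes neither at $a$ nor at $b$.
\end{proof}

Given an additive fiber, we move it to $s=0$ and change $x,y$ so that $s$ divides all $a_i$.
Write $\nu$ for the $s$-adic valuation. The Tate Algorithm \cite{Tate 1975} leaves three possibilities for a reduced fiber:
type II if $\nu(a_6)=1$; otherwise type III if $\nu(a_4)=1$; otherwise type IV, with $\nu(a_3)=1$.
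Note that each $a_i$ is a square in $k[t]$.

\begin{lemma}
\label{additive}
There is an admissible family with $\Sigma=\{0\}$ in each of the following cases:
\begin{enumerate}
\item At least two of the numbers $\nu(a_3),\nu(a_4),\nu(a_6)$ equal one.
\item We have $a_1=0$, $\nu(a_3)=3$, $\nu(a_4)\geq 2$ and $\nu(a_6)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find $P=(x,y)$ such that $m_P=\sum c_it^{-i}$ has $c_2\neq 0$ and $c_3=0$.
Indeed, $\Kernel(\Lambda)$ is then spanned by $t^2$ and $c_2+c_1t$.

(1) Suppose first that $\nu(a_6)=1$. Set $y=\sqrt{a_6}$ and $x=t\xi$.
After division by $t^3$, the Weierstra\ss{} equation reduces modulo $t$ to $\xi^3+\beta\xi+\gamma=0$.
Here $\beta$ and $\gamma$ are the constant terms of $a_4/t^2$ and $a_3y/t^3$, which are not both zero.
So this cubic has a simple root, which lifts by Hensel's Lemma. Simplicity means that $\xi^2+\beta$ is a unit,
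so $x^2+a_4+a_1y$ has order two in $t$. Since $y'$ is a unit, \eqref{derivative} shows that $m_P$ has a pole of order two.

Otherwise $\nu(a_3)=\nu(a_4)=1<\nu(a_6)$. Set $x=\sqrt{a_4}$ and $y=t^2\eta$.
Then $a_1x+a_3=t^2e$ for a unit $e$, and the equation becomes $\eta^2+e\eta=(a_2x^2+a_6)/t^4$.
This is solvable by Hensel's Lemma, and $m_P=x'/(t^2e)$ has a pole of order two.

(2) Write $a_3=cs^3$. Substituting $x+\lambda s$ for $x$ keeps $a_1$ and $a_3$.
It adds $\lambda^2s^2$ to $a_4$, and $\lambda sa_4+\lambda^2s^2a_2+\lambda^3s^3$ to $a_6$. So we may assume
$$
a_4=\lambda^2s^2+ds^3+\ldots\qquad\text{and}\qquad \sqrt{a_6}=y_1t+y_2t^2+y_3t^3+\ldots,
$$
where $\lambda\in k^\times$ is at our disposal, the scalars $d$ and $y_1\neq 0$ do not depend on $\lambda$,
and $y_3^2$ is a polynomial in $\lambda$. For $y=\sqrt{a_6}$, Hensel's Lemma applied to $x/t^3$ gives a solution
$x=cy_1\lambda^{-2}t^3+\ldots$. Then $m_P=y'/(x^2+a_4)$ involves only even powers of $t$, so $c_3=0$, and
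$$
\lambda^8c_2=y_3\lambda^6+dy_1\lambda^4+c^2y_1^3.
$$
The square of the right-hand side is a polynomial in $\lambda$ with non-zero constant term.
Thus $c_2\neq 0$ for almost all $\lambda$.
\end{proof}

\begin{theorem}
\label{jacobians}
The conclusion of Proposition \ref{twist} holds unless the configuration of singular fibers on $J$ is one of
$$
\mathrm{III},\quad \mathrm{IV}+\mathrm{II},\quad \mathrm{IV}+\mathrm{III},\quad
\mathrm{IV}+\mathrm{IV}+\mathrm{IV},\quad \mathrm{III}+\mathrm{I}_6,\quad \mathrm{II}+\mathrm{I}_5.
$$
\end{theorem}

\begin{proof}
Suppose that neither lemma applies. Then there is at most one multiplicative fiber.
At each additive fiber, exactly one of $\nu(a_3),\nu(a_4),\nu(a_6)$ equals one,
and the type is IV, III, II, respectively. We use the formula
$$
\Delta=a_1^4(a_1^2a_6+a_1a_3a_4+a_2a_3^2+a_4^2)+a_1^3a_3^3+a_3^4.
$$

If $a_1=0$, the singular fibers are additive and lie over the zeros of the cubic polynomial $a_3$.
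Simple zeros give type IV, and multiple zeros give type II or III.
A triple zero of type II is covered by Lemma \ref{additive} (2). This leaves the first four configurations.

If $a_1\neq 0$, an additive fiber must lie over a zero of $a_1$. So there is at most one, and it has $\nu(a_1)=1$.
The formula gives $\nu(\Delta)=4,6,7$ for the types IV, III, II. Since $\deg(\Delta)=12$, the configuration is
$\mathrm{I}_{12}$, $\mathrm{IV}+\mathrm{I}_8$, $\mathrm{III}+\mathrm{I}_6$ or $\mathrm{II}+\mathrm{I}_5$.
In the first two cases, the zero-section and the fiber components would span a lattice of rank greater than
the Picard number $\rho(J)=10$.
\end{proof}

These are the same six configurations that are left open in \cite{Schroeer 2021}. We make no assertion about them.

\begin{thebibliography}{99}

\bibitem{BM 1977}
E.\ Bombieri, D.\ Mumford:
Enriques' classification of surfaces in char.\ $p$, II.
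In: W.\ Baily, T.\ Shioda (eds.), Complex analysis and algebraic geometry, pp.\ 23--42.
Cambridge University Press, London, 1977.

\bibitem{BM 1976}
E.\ Bombieri, D.\ Mumford:
Enriques' classification of surfaces in char.\ $p$, III.
Invent.\ Math.\ 35 (1976), 197--232.

\bibitem{EHS 2012}
T.\ Ekedahl, J.\ Hyland, N.\ Shepherd-Barron:
Moduli and periods of simply connected Enriques surfaces.
Preprint, arXiv:1210.0342.

\bibitem{KK 2015}
T.\ Katsura, S.\ Kondo:
A 1-dimensional family of Enriques surfaces in characteristic 2 covered by the supersingular K3 surface with Artin invariant 1.
Pure Appl.\ Math.\ Q.\ 11 (2015), 683--709.

\bibitem{Knutson 1971}
D.\ Knutson:
Algebraic spaces.
Lecture Notes in Math.\ 203. Springer, Berlin, 1971.

\bibitem{Lipman 1969}
J.\ Lipman:
Rational singularities, with applications to algebraic surfaces and unique factorization.
Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ 36 (1969), 195--279.

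\bibitem{Matsumoto 2022}
Y.\ Matsumoto:
Canonical coverings of Enriques surfaces in characteristic 2.
J.\ Math.\ Soc.\ Japan 74 (2022), 849--872. arXiv:1812.06914.

\bibitem{Matsumoto 2023}
Y.\ Matsumoto:
$\mu_p$- and $\alpha_p$-actions on K3 surfaces in characteristic $p$.
J.\ Algebraic Geom.\ 32 (2023), 271--322. arXiv:1812.03466.

\bibitem{Raynaud 1970}
M.\ Raynaud:
Sp\'ecialisation du foncteur de Picard.
Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ 38 (1970), 27--76.

\bibitem{Reid 1980}
M.\ Reid:
Canonical 3-folds.
In: A.\ Beauville (ed.), Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers, pp.\ 273--310.
Sijthoff \& Noordhoff, Alphen aan den Rijn, 1980.

\bibitem{Schroeer 2021}
S.\ Schr\"oer:
Enriques surfaces with normal K3-like coverings.
J.\ Math.\ Soc.\ Japan 73 (2021), 433--496. arXiv:1703.03081.

\bibitem{Tate 1975}
J.\ Tate:
Algorithm for determining the type of a singular fiber in an elliptic pencil.
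In: B.\ Birch, W.\ Kuyk (eds.), Modular functions of one variable IV, pp.\ 33--52.
Springer, Berlin, 1975.

\bibitem{Voloch 1990}
J.\ F.\ Voloch:
Explicit $p$-descent for elliptic curves in characteristic $p$.
Compositio Math.\ 74 (1990), 247--258.

\end{thebibliography}
\end{document}
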